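\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\h}{\hbar}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
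\newcommand{\cW}{\mathcal W}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\sE}{\mathsf E}
\newcommand{\hsE}{\widehat{\mathsf E}}
\newcommand{\tsE}{\widetilde{\mathsf E}}
\newcommand{\Db}{\mathbf D^{\mathrm b}}
\newcommand{\DRH}{\mathbf{DRH}}
\newcommand{\DHol}{\mathbf{DH}}
\newcommand{\hDH}{\widehat{\mathbf{DH}}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\lt}{\otimes^{L}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

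\title[Duality for irregular holonomic modules]{On Calabi-Yau duality for
irregular holonomic modules on complex symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Agnolo and Kashiwara attached to a compact complex symplectic manifold $X$
a Calabi-Yau category of dimension $\dim X+1$, made of regular holonomic
microdifferential modules. We determine what happens without regularity.
Over formal operators, all holonomic complexes form a Calabi-Yau category of
the same dimension. Over convergent operators, we prove a duality theorem with
an explicit dualizing bimodule. It implies that no full triangulated category
of holonomic complexes strictly containing the regular one has a Serre
functor. We also realize both holonomic categories inside derived categories
of quantization algebroids, which answers a question of D'Agnolo and
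Kashiwara.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

D'Agnolo and Kashiwara~\cite{DK} showed that a Lagrangian subvariety $\Lambda$
of a complex symplectic manifold $X$ lifts in a unique way to a
contactification of a neighborhood of $\Lambda$. Using the microdifferential
algebroid of~\cite{Ka96} and letting $\Lambda$ vary, they obtained a
$\C$-linear triangulated category $\DRH(X)$ of regular holonomic complexes.
Their main theorem says that, for $X$ compact, $\DRH(X)$ is Calabi-Yau of
dimension $d=\dim X+1$. This means that the $\Hom$ spaces are
finite-dimensional and that $\Hom(\cM,\cN)^\vee\simeq\Hom(\cN,\cM[d])$
functorially. The proof relies on~\cite{KS08} and on the theory of regular
singularities of~\cite{KK}.

\medskip

Our first aim is to remove the regularity assumption. The same construction
gives a category $\DHol(X)$ of all holonomic complexes over the usual
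(convergent) microdifferential operators, and a category $\hDH(X)$ of all
holonomic complexes over the formal ones. Both contain $\DRH(X)$ as a full
subcategory, and strictly so whenever $\DRH(X)\neq0$. For $X$ compact we prove
the following (Theorems~\ref{th:CY}, \ref{th:les} and~\ref{th:max}).
\begin{enumerate}
\item The category $\hDH(X)$ is Calabi-Yau of dimension $d$.
\item The category $\DHol(X)$ has finite-dimensional $\Hom$ spaces, and
duality takes the form of a long exact sequence
\begin{multline*}
\cdots\to\Ext^i(\cM,\cN)\to
\Ext^i(\widehat\cM,\widehat\cN)\oplus\Ext^i(\cM_\reg,\cN_\reg)\\
\to\Ext^{d-i}(\cN,\cM)^\vee\to\Ext^{i+1}(\cM,\cN)\to\cdots,
\end{multline*}
where $\widehat\cM$ is the formalization of $\cM$ and $\cM_\reg$ its
regularization. For regular objects this reduces to the theorem of~\cite{DK}.
\item A full triangulated subcategory of $\DHol(X)$ containing $\DRH(X)$ has
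a Serre functor only if all its objects are regular. In particular, $\DHol(X)$
is not Calabi-Yau, in any dimension, unless it is zero.
\end{enumerate}

Our second aim concerns the quantization algebroid $\tsE_X$ of~\cite{DK}.
Regular holonomic modules are embedded there into coherent $\tsE_X$-modules,
and \cite[Remark~5.3.6]{DK} asks whether the same holds for derived
categories. We show that it does, for the whole of $\DHol(X)$, and we describe
the essential image (Theorem~\ref{th:quant}).

\medskip

The closest earlier result without regularity is that of Kashiwara and
Schapira~\cite[Theorem~7.2.3]{KS12}: constructibility and duality for
holonomic deformation-quantization modules, over $\C((\h))$ and in dimension
$\dim X$. It is an input to (1). We claim no novelty for the constructibility
statements below. For formal operators see \cite[\S7.2]{KS12}; for convergent
ones they follow quickly from classical theorems on $\cD$-modules. Later work
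on the category of~\cite{DK} includes its $\infty$-categorical version by
Gunningham and Safronov~\cite{GS} and the Riemann-Hilbert correspondence of
C\^ot\'e, Kuo, Nadler and Shende~\cite{CKNS}, both for regular modules.

\medskip

Let us indicate the method. Under the residue pairing of symbols, formal
operators are dual to themselves, whereas convergent operators are dual to the
sum $\cK$ of the formal operators and those of infinite order. This $\cK$ is
the dualizing bimodule. We construct a global trace, a version of the
noncommutative residue (cf.~\cite{BG,Wo}), and reduce to the diagonal as
in~\cite{KS08}. In the convergent case, the pairing then breaks into two
classical dualities for $\cD$-modules along a hypersurface (cf.~\cite{Me}).
In the formal case, we view a microdifferential module as a
deformation-quantization module with a connection in $\h$, as
in~\cite{DK,GS}, and take de Rham cohomology in $\h$.

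\medskip

Here is the plan of the paper.

Section~\ref{se:review} collects what we need on microdifferential modules.

Section~\ref{se:morphism} constructs the trace and the duality morphisms on a
contact manifold, and section~\ref{se:contact} shows that the latter are
isomorphisms.

Section~\ref{se:sympl} contains the proofs of (1), (2) and (3).

Section~\ref{se:quant} deals with the quantization algebroid.

\section{Microdifferential modules}\label{se:review}

We begin with two completions of the ring of microdifferential operators and
the comparison theorems between them. We then relate microdifferential modules
to deformation-quantization modules with a connection.

\subsection{Completions}

Let $Y$ be a complex contact manifold of dimension $d=2n-1$, and $Z\to Y$ its
symplectization. We use the terminology of \cite[\S\S1--3]{DK}. Thus the
algebroid $\sE_Y$ is built from the gerbe $\mathsf P_Y$ of microdifferential
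algebras $\cE$ with an anti-involution. A lattice of a coherent $\cE$-module
is a generating submodule which is coherent over the ring $\cE_0$ of operators
of order $\le0$. A holonomic module is regular if it locally has a lattice
stable by all operators of order one whose symbol vanishes on its support
(see~\cite{KK}, \cite[\S2]{KV}).

In a Darboux chart, consider series $\sum_{j\in\mathbb Z}a_j(x,\xi)$ with
$a_j$ homogeneous of degree $j$, and the following conditions for $j>0$, on
each compact set:
\begin{itemize}
\item[$(-)$] $|a_{-j}|\le c^{j}j!$ for some $c$;
\item[$(+)$] for each $\varepsilon>0$, $|a_j|\le c_\varepsilon\varepsilon^j/j!$
for some $c_\varepsilon$.
\end{itemize}
The ring $\hE$ of formal operators consists of the series with $a_j=0$ for
$j\gg0$. The ring $\cE^\infty$ of operators of infinite order consists of
those satisfying $(-)$ and $(+)$. Their intersection is $\cE$, and both are
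faithfully flat over $\cE$. An isomorphism of microdifferential algebras is
locally a quantized contact transformation, and it extends by continuity to
both rings (see \cite[Ch.~II]{SKK}). We thus get algebroids $\hsE_Y$ and
$\sE^\infty_Y$.

\begin{definition}
The dualizing bimodule is the $\sE_Y$-bimodule given by
$\cK=(\hE\oplus\cE^\infty)/\cE$, with $\cE$ embedded antidiagonally.
\end{definition}

Its sections are the series satisfying $(+)$ alone. By faithful flatness, all
terms of the exact sequences
\begin{equation}\label{eq:K}
0\to\cE\to\hE\oplus\cE^\infty\to\cK\to0,\qquad
0\to\cE^\infty\to\cK\to\hE/\cE\to0
\end{equation}
are flat over $\cE$. We write $\widehat\cM$, $\cM^\infty$ and $\cK\cM$ for the
tensor products of $\hE$, $\cE^\infty$ and $\cK$ with $\cM$ over $\cE$.

\subsection{Regularization}

\begin{theorem}[{\cite[Ch.~VI and Theorem~5.2.1]{KK}}]\label{th:KK}
{\rm(i)} For regular holonomic $\cE$-modules $\cM$ and $\cN$, the natural
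morphisms from $\rhom_\cE(\cM,\cN)$ to $\rhom_\cE(\cM,\widehat\cN)$ and to
$\rhom_\cE(\cM,\cN^\infty)$ are isomorphisms.

{\rm(ii)} For a holonomic $\cE$-module $\cM$ there is a regular holonomic
submodule $\cM_\reg\subset\cM^\infty$ such that
$(\cM_\reg)^\infty\isoto\cM^\infty$.
\end{theorem}

\begin{corollary}\label{cor:reg}
There is a functor $\Db_\hol(\sE_Y)\to\Db_\rh(\sE_Y)$, $\cM\mapsto\cM_\reg$,
with a natural isomorphism $(\cM_\reg)^\infty\simeq\cM^\infty$ in
$\Db(\sE_Y^\infty)$. It preserves supports, and
$\Hom(\cM,\cN^\infty)\simeq\Hom(\cM_\reg,\cN_\reg)$.
\end{corollary}

\begin{proof}
By (i), the functor $\Db_\rh(\sE_Y)\to\Db(\sE^\infty_Y)$ is fully faithful,
also over any open subset. Hence the local modules in (ii) glue, and the
essential image is a triangulated subcategory. This image contains
$\cM^\infty$ for every holonomic module $\cM$, and therefore for every
holonomic complex. The remaining assertions follow from faithful flatness and
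adjunction.
\end{proof}

\subsection{Modules with finite support}\label{ss:finite}

Let $S\subset\C^m$ be an open ball with coordinates $x$, and $T=S\times\C$
with coordinates $(x,t)$. Consider the contactification
\[
\rho\colon J=\{\tau\ne0\}\subset P^*T\longrightarrow X=T^*S,\qquad
(x,t;\xi,\tau)\mapsto(x;u),\quad u=\xi/\tau,
\]
with contact form $u\,dx+dt$. In this subsection $\cE$ is the ring of either
convergent or formal operators on $J$. Put $\h=\partial_t^{-1}$, so that
$[t,\h]=\h^2$. Let $\cW\subset\cA\subset\rho_*\cE$ be the rings of operators
whose symbol is independent of $t$, respectively polynomial in $t$. (The ring
$\cA$ is the $\cE_{[\rho]}$ of~\cite{DK}.) The index $0$ denotes operators of
order $\le0$.

The powers of $t$ form a basis of $\cA$ over $\cW$ on either side. So any
$\cA$-module $\cG$ has the resolution
\begin{equation}\label{eq:ore}
0\to\cA\otimes_\cW\cG\to\cA\otimes_\cW\cG\to\cG\to0,
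\end{equation}
whose first map is $a\otimes g\mapsto at\otimes g-a\otimes tg$. The same holds
for $\cW_0\subset\cA_0$. We call $\cG$ \emph{integral} if it is coherent over
$\cW$ and locally has a $\cW_0$-lattice stable by $t$. Put
$\rho^*\cG=\cE\lt_{\rho^{-1}\cA}\rho^{-1}\cG$. The next lemma is a variant of
\cite[Proposition~5.2.3]{DK}.\footnote{The condition on lattices does not
appear there, but it is needed: $\rho^*$ kills the nonzero module
$\cA/\cA(t-\partial_t)$.}

\begin{lemma}\label{lem:finite}
If $\cG$ is integral, $\rho^*\cG$ is concentrated in degree zero. The functors
$\rho^*$ and $\rho_*$ are quasi-inverse equivalences between integral
$\cA$-modules and coherent $\cE$-modules with support finite over $X$.
\end{lemma}

\begin{proof}
The commutative analogue is classical: $\cO_J$ is flat over
$\rho^{-1}\cO_X[t]$, and the $\cO_X[t]$-modules coherent over $\cO_X$
correspond to the coherent $\cO_J$-modules with support finite over $X$.

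Let $\cG_0$ be a $t$-stable lattice. By \eqref{eq:ore}, it locally has
resolutions of any length by free $\cA_0$-modules of finite rank. Hence
$\cN_0=\cE_0\lt_{\rho^{-1}\cA_0}\rho^{-1}\cG_0$ has coherent cohomology. Its
derived reduction modulo $\h$ is
$\cO_J\lt_{\rho^{-1}\cO_X[t]}\rho^{-1}(\cG_0/\h\cG_0)$, which lies in degree
zero. By Nakayama's lemma, $\cN_0$ lies in degree zero and has no
$\h$-torsion. It is thus a lattice of $\rho^*\cG$. Its support is the spectrum
of $t$ acting on $\cG_0/\h\cG_0$, which is finite over $X$.

Conversely, let $\cN$ be coherent with support finite over $X$. Locally on $X$
it has a lattice $\cN_0$. The module $\rho_*\cN_0$ is $\cW_0$-coherent by the
division theorem, which holds for both rings (see step (a) in the proof of
\cite[Proposition~5.2.3~(ii)]{DK}). So $\rho_*\cN$ is integral.

On lattices, both adjunction maps are morphisms between coherent modules
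without $\h$-torsion, and they are bijective modulo $\h$. Hence they are
bijective.
\end{proof}

\section{The duality morphisms}\label{se:morphism}

In this section we put the diagonal of a contact manifold in normal form and
use it to construct a trace. The duality morphisms are obtained by composing
evaluation with this trace.

\subsection{The enveloping algebroid}

For $\cE=\cE_M$ in a Darboux chart, let $\cE^e$ be the restriction of
$\cE_{M\times M}$ to the Lagrangian submanifold
$\Delta=P^*_M(M\times M)\simeq P^*M$. The formal adjoint on the second factor
gives a ring morphism $\cE\otimes_\C\cE^\op\to\cE^e$. The actions
$(a\otimes b)c=acb$ and $c(a\otimes b)=bca$ on $\cE$ extend to $\cE^e$. We
denote the resulting left module by $\cE$ and the right module by $\cE^r$.
Both are simple along $\Delta$. The three functors
$\widehat{(\cdot)}$, $(\cdot)^\infty$, $\cK(\cdot)$ on $P^*(M\times M)$ send
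the module $\cE$ to $\hE$, $\cE^\infty$, $\cK$, which are therefore left
$\cE^e$-modules.

For an isomorphism $f$ of microdifferential algebras, $f\otimes f$ extends
uniquely to a quantized contact transformation of the product, compatibly with
all these modules. So the gerbe $\mathsf P_Y$, the functor
$\cE\mapsto\cE^e$ and the liftings $\Ad(b)\mapsto b\otimes b^{-1}$ are
algebroid data in the sense of \cite[\S1.2]{DK}. They define an algebroid
$\sE^e_Y$ with a functor $\sE_Y\otimes\sE_Y^\op\to\sE_Y^e$, and the modules
above are globally defined over it. The formal version $\hsE^e_Y$ is defined
in the same way.

Let $(z_1,\dots,z_{2n})=(x_1,\dots,x_n,\partial_1,\dots,\partial_n)$. The
elements $z_i\otimes1-1\otimes z_i$ of $\cE^e$ commute, and their symbols are a
regular system of equations of $\Delta$. Their left and right Koszul complexes
are free resolutions of $\cE$ and $\cE^r$. In particular, locally,
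\begin{equation}\label{eq:right}
\cE^r\simeq\mathcal{E}xt^{d+1}_{\cE^e}(\cE,\cE^e).
\end{equation}

\subsection{A normal form}\label{ss:normal}

We use the notation of \S\ref{ss:finite} with $m=d$, and identify $S$ with
$\{t=0,\ u=0\}\subset J$. Consider the left and right modules
\[
\cC=\cE_T\big/\bigl(\cE_Tt+\textstyle\sum_i\cE_T\partial_{x_i}\bigr),\qquad
\cC^r=\cE_T\big/\bigl(t\cE_T+\textstyle\sum_i\partial_{x_i}\cE_T\bigr).
\]
A Lagrangian subvariety of $J$ is in generic position at the origin if, near
the origin, it meets the fiber of $J\to T$ at that point only.

\begin{lemma}\label{lem:normal}
Let $\Sigma\supset\Delta$ be a germ of Lagrangian subvariety of
$P^*(M\times M)$ at $y\in\Delta$. There is a quantized contact transformation
onto a neighborhood of the origin of $J$ which sends $y$ to the origin,
$\Sigma$ to a variety in generic position, $\Delta$ to $S$, and the modules
$\cE$, $\cE^r$ to $\cC$, $\cC^r$.
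\end{lemma}

\begin{proof}
We follow the argument of \cite[\S1.6]{KK}. Take any Darboux chart with values
in $J$ centered at $y$. The contact form vanishes on every analytic subset of
$\Sigma$, but not on the fibers of $\rho$. So $\rho$ is finite on $\Sigma$,
and $\rho(\Sigma)$ is an analytic germ of dimension $d$ in $\C^{2d}$. Its
projectivized tangent cone has dimension $d-1$. The Lagrangian subspaces
containing a given line have codimension $d$ in the Lagrangian Grassmannian.
Hence some Lagrangian subspace meets the tangent cone only at $0$.

Linear symplectic maps lift to $J$, so we may assume that this subspace is
$\{x=0\}$. Then $\Sigma\cap\{x=0\}=\{0\}$, and $\Delta$ projects
isomorphically to the $x$-space. Thus $\Delta=\{t=f(x),\ u=-df\}$, and we
replace $t$ by $t-f(x)$.

Now quantize this transformation. A simple module along $S$ is locally defined
by equations $\partial_{x_i}v=(t\partial_t-\lambda)v=0$ with $\lambda\in\C$
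(see \cite[Ch.~II, \S4]{SKK}). After composing with some
$\Ad(\partial_t^\mu)$, the module $\cE$ corresponds to $\lambda=-1$, that is,
to $\cC$. By \eqref{eq:right}, $\cE^r$ then corresponds to $\cC^r$.
\end{proof}

Let $\mathcal F$ be one of $\cC$, $\hC$, $\cK\cC$. Its sections are series
$\sum_jf_j(x)\partial_t^j\delta$ with the corresponding growth conditions, and
$t\,\partial_t^j\delta=-j\,\partial_t^{j-1}\delta$. So $t$ has kernel
$\cO_S\delta$ and cokernel $\cO_S\partial_t^{-1}\delta$ on $\mathcal F$. Since
$\cC^r\lt_{\cE_T}\mathcal F$ is the Koszul complex of $t$ and the
$\partial_{x_i}$, the Poincar\'e lemma gives
\begin{equation}\label{eq:koszul}
H^i(\cC^r\lt_{\cE_T}\mathcal F)\simeq
\begin{cases}\C_S&\text{for }i=-d-1,\,-d,\\0&\text{otherwise,}\end{cases}
\end{equation}
compatibly with the inclusions $\cC\subset\hC\subset\cK\cC$.

\subsection{The trace}

Put $\mathcal H=\cE^r\lt_{\sE^e_Y}\cE\in\Db(\C_Y)$. By Lemma~\ref{lem:normal}
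and \eqref{eq:koszul},
\[
\cE^r\lt_{\sE^e_Y}\cK\simeq\mathcal H\simeq\hE^r\lt_{\hsE^e_Y}\hE,
\]
and the top cohomology sheaf $H^{-d}(\mathcal H)$ is a local system of rank
one.

\begin{proposition}
There is a canonical isomorphism $H^{-d}(\mathcal H)\simeq\C_Y$.
\end{proposition}

\begin{proof}
Take a quantized Darboux chart $z$ on which $\xi_n\neq0$. The Koszul
resolution represents $\mathcal H$ by the complex with
$\bigwedge^k\C^{2n}\otimes\cE$ in degree $-k$ and differential
$\sum_i\iota_i\otimes\ad(z_i)$. Here $\iota_i$ is contraction with the $i$-th
vector of the basis dual to the standard basis $e_1,\dots,e_{2n}$. With
$e=e_1\wedge\dots\wedge e_{2n}$, the element
\[
c_z=\iota_n(e)\otimes\partial_n^{-1}
\]
is a cycle of degree $-d$, since $\partial_n^{-1}$ commutes with $z_i$ for
$i\ne n$. It suffices to show that its class is nonzero and independent of
$z$.

Filter the complex by giving $e_i$ the order of $z_i$. Define the symbol of
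$e_{i_1}\wedge\dots\wedge e_{i_k}\otimes a$ to be the homogeneous form
$\sigma(a)\,d\sigma(z_{i_1})\wedge\dots\wedge d\sigma(z_{i_k})$ on $Z$. The
Koszul resolutions of $\cE^r$ attached to two charts $z'$ and $z$ are filtered
free resolutions, so they are related by a filtered morphism. The induced
morphism of complexes preserves symbols, because both symbol maps realize the
canonical isomorphism
$\mathcal{T}or_k^{\cO_{Z\times Z}}(\cO_Z,\cO_Z)\simeq\Omega_Z^k$.

The volume form $v=dx\wedge d\xi$ does not depend on the chart. Write
$H_\varphi$ for the Hamiltonian vector field of $\varphi$. The cycle $c_z$ has
order $n-1$ and symbol $i(H_{\log\xi_n})v$. If $b$ has order $m$, the boundary
of $e\otimes b$ has symbol $-i(H_{\sigma_m(b)})v$ in order $n+m-1$, and this
symbol is nonzero for $m\ne0$.

Suppose that $\kappa c_z-\kappa'c_{z'}$ is the boundary of $e\otimes b$, with
$\kappa,\kappa'\in\C$. By the above, $b$ has order $\le0$ and
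\[
\kappa\,d\log\xi_n-\kappa'\,d\log\xi'_n=-d\sigma_0(b).
\]
Contraction with the Euler vector field gives $\kappa=\kappa'$. The case
$\kappa'=0$ shows that the class of $c_z$ is nonzero. As the rank is one, it
then follows that $c_z$ and $c_{z'}$ have the same class.
\end{proof}

\begin{definition}
The trace is the morphism
$\tr\colon\mathcal H\to H^{-d}(\mathcal H)[d]\simeq\C_Y[d]$.
\end{definition}

\subsection{The pairings}

For a complex of sheaves $F$ on $Y$, put $F^\star=\rhom_\C(F,\C_Y[d])$, and
likewise on $S$. Thus $F^\star[d]$ is the Verdier dual $\mathrm D_YF$. For a
complex $\cL$ of right $\sE^e_Y$-modules, evaluation followed by the trace
gives
\begin{equation}\label{eq:alpha}
\alpha_\cL\colon\cL\lt_{\sE^e_Y}\cK\longrightarrow\rhom(\cL,\cE^r)^\star.
\end{equation}

Let $\cM,\cN\in\Db_\hol(\sE_Y)$. Put $\cM'=\rhom_{\sE_Y}(\cM,\cE)$ and
\begin{equation}\label{eq:L}
\cL=(\cN\otimes_\C\cM')\lt_{\sE_Y\otimes\sE_Y^\op}\sE_Y^e.
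\end{equation}
Locally, $\cL$ is the restriction to $\Delta$ of an external product of
holonomic complexes, which is again holonomic. As $\cM$ is locally a bounded
complex of free modules of finite rank, we have
\begin{align*}
\cL\lt_{\sE^e_Y}\cK&\simeq\cM'\lt_{\sE_Y}\cK\lt_{\sE_Y}\cN
\simeq\rhom_{\sE_Y}(\cM,\cK\cN),\\
\rhom(\cL,\cE^r)&\simeq\rhom_{\sE_Y}\bigl(\cN,\rhom_{\sE_Y^\op}(\cM',\cE)\bigr)
\simeq\rhom_{\sE_Y}(\cN,\cM).
\end{align*}
Hence $\alpha_\cL$ is a morphism, functorial in $\cM$ and $\cN$,
\begin{equation}\label{eq:conv}
\rhom_{\sE_Y}(\cM,\cK\cN)\to\rhom_{\sE_Y}(\cN,\cM)^\star.
\end{equation}
Replace now both $\cE$ and $\cK$ by $\hE$. We get morphisms
$\widehat\alpha_\cL$ for right $\hsE_Y^e$-modules and, for
$\cM,\cN\in\Db_\hol(\hsE_Y)$,
\begin{equation}\label{eq:form}
\rhom_{\hsE_Y}(\cM,\cN)\to\rhom_{\hsE_Y}(\cN,\cM)^\star.
\end{equation}

\section{Duality on contact manifolds}\label{se:contact}

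We now prove that \eqref{eq:conv} and \eqref{eq:form} are isomorphisms. The
first two subsections take place in the local model of \S\ref{ss:normal},
where we restrict sheaves to $S$ without mention. Constructible always means
$\C$-constructible.

\subsection{The convergent case}

Put $\cD=\cD_T$, $\cO=\cO_T$, $\hO=\cO_S[[t]]$, and let $\Omega$ be the right
$\cD$-module of top degree forms. Put also
\[
\cB^r=\cD\big/\bigl(t\cD+\textstyle\sum_i\partial_{x_i}\cD\bigr),\qquad
\cB^\infty=R\Gamma_S\cO[1].
\]
The module $\cB^\infty$ consists of the series
$\sum_{j\geq0}f_j\partial_t^j\delta$ satisfying $(+)$. Sending
$\partial_t^{-j-1}\delta$ to $t^j/j!$, and similarly for right modules, we get
exact sequences of $\cD$-modules
\begin{equation}\label{eq:BC}
0\to\cB^\infty\to\cK\cC\to\hO\to0,\qquad
0\to\cB^r\to\cC^r\to\Omega\to0.
\end{equation}
Koszul complexes give
\begin{equation}\label{eq:four}
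\begin{aligned}
\Omega\lt_\cD\cB^\infty&\simeq\cB^r\lt_\cD\hO\simeq\C_S[d],\\
\cB^r\lt_\cD\cB^\infty&\simeq\Omega\lt_\cD\hO\simeq\C_S[d+1].
\end{aligned}
\end{equation}

Let $\cP$ be a holonomic right $\cD$-module. Kashiwara's constructibility
theorem and the local duality theorem (see \cite[\S4.6]{HTT}) say that
$\rhom(\cP,\Omega)$ is constructible and that evaluation induces an
isomorphism on $T$
\begin{equation}\label{eq:locdual}
\cP\lt_\cD\cO\isoto\rhom_\C\bigl(\rhom(\cP,\Omega),\Omega\lt_\cD\cO\bigr).
\end{equation}
The following consequences are well known (cf.~\cite{Me}). We prove them
because we need to know the morphisms.

\begin{lemma}\label{lem:D}
The complex $\rhom(\cP,\cB^r)$ is constructible. Evaluation and
\eqref{eq:four} induce isomorphisms
\[
\epsilon_1\colon\cP\lt_\cD\cB^\infty\isoto\rhom(\cP,\Omega)^\star,\qquad
\epsilon_2\colon\cP\lt_\cD\hO\isoto\rhom(\cP,\cB^r)^\star.
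\]
\end{lemma}

\begin{proof}
Applying $R\Gamma_S(\cdot)[1]$ to \eqref{eq:locdual} gives $\epsilon_1$.

For the other assertions put $\cP'=\rhom(\cP,\cD)$. Since
$\hO\simeq\rhom_{\cD_S}(\cD/t\cD,\cO_S)$, we have
\[
\cP\lt_\cD\hO\simeq\rhom_{\cD_S}(\cD/t\cD\lt_\cD\cP',\cO_S),\qquad
\rhom(\cP,\cB^r)\simeq\cB^r\lt_\cD\cP'.
\]
Both right-hand sides vanish if $\cP'$ is replaced by its localization
$\cP'[t^{-1}]$, which is holonomic by~\cite{Ka78}. So we may assume that $\cP$
is supported by $S$. By Kashiwara's equivalence,
$\cP\simeq\cP_S\otimes_{\cD_S}\cD/t\cD$ with $\cP_S$ holonomic, and $\cB^r$
corresponds to $\Omega_S$. Then
$\rhom(\cP,\cB^r)\simeq\rhom(\cP_S,\Omega_S)$, and $\epsilon_2$ becomes the
morphism \eqref{eq:locdual} for $\cP_S$ on $S$.
\end{proof}

\begin{proposition}\label{pr:conv}
Let $\cL$ be a holonomic right $\cE_T$-module with support in generic position
at the origin. Near the origin, $\rhom(\cL,\cC^r)$ is constructible and
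$\alpha_\cL\colon\cL\lt_{\cE_T}\cK\cC\to\rhom(\cL,\cC^r)^\star$ is an
isomorphism.
\end{proposition}

\begin{proof}
(a) By \cite[Theorem~8.6.3]{Bj} (see also \cite[\S2]{KV}), the stalk at the
origin of such a module, regular or not, is a holonomic $\cD$-module whose
microlocalization is $\cL$. So we may write $\cL=\cP\otimes_\cD\cE_T$ with
$\cP$ holonomic. Then $\rhom(\cL,\cC^r)\simeq\rhom(\cP,\cC^r)$ is
constructible by \eqref{eq:BC} and Lemma~\ref{lem:D}.

\smallskip\noindent(b) Let $\beta\colon\cK\cC\to(\cC^r)^\star$ be the morphism
in the derived category of left $\cD$-modules adjoint to
\[
\cC^r\lt_\cD\cK\cC\to\cC^r\lt_{\cE_T}\cK\cC\xrightarrow{\tr}\C_S[d].
\]
Then $\alpha_\cL=\cP\lt_\cD\beta$. By adjunction and \eqref{eq:four},
\[
\Hom\bigl(\cB^\infty,(\cB^r)^\star\bigr)\simeq\Hom(\C_S[d+1],\C_S[d])=0.
\]
Hence $\beta$ extends to a morphism of distinguished triangles
\[
\xymatrix{
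\cB^\infty\ar[r]\ar[d]^{\beta_1}&\cK\cC\ar[r]\ar[d]^\beta&
\hO\ar[r]^-{+1}\ar[d]^{\beta_2}&\\
\Omega^\star\ar[r]&(\cC^r)^\star\ar[r]&(\cB^r)^\star\ar[r]^-{+1}&}
\]
By \eqref{eq:four} again, $\beta_i$ is adjoint to an endomorphism of
$\C_S[d]$, that is, to a scalar $c_i$. Thus
$\cP\lt_\cD\beta_i=c_i\epsilon_i$ for every holonomic $\cP$. By
Lemma~\ref{lem:D}, it remains to show that $c_1$ and $c_2$ are nonzero.

\smallskip\noindent(c) The composite $\cK\cC\to(\cB^r)^\star$ is adjoint to
the trace on $\cB^r\lt_\cD\cK\cC\simeq\cC^r\lt_{\cE_T}\cK\cC$, so it is
nonzero. It factors through $\beta_2$, whence $c_2\neq0$.

Now apply $\Omega\lt_\cD(\cdot)$ to the diagram. The middle terms vanish,
since $\Omega\otimes_\cD\cE_T=0$ on $J$. Hence $\Omega\lt_\cD\beta_1[1]$ is
isomorphic to $\Omega\lt_\cD\beta_2$. The latter is an isomorphism with
nonzero source $\C_S[d+1]$, and so $c_1\ne0$.
\end{proof}

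\subsection{The formal case}

Here $\cW\subset\cA$ are the formal rings of \S\ref{ss:finite}, and
$\kk=\C((\h))$. A connection on a $\kk$-vector space is a $\C$-linear
endomorphism $\nabla$ such that $[\nabla,a]=\h^2\,da/d\h$ for $a\in\kk$. Let
$\res\colon\kk\to\C$ be the coefficient of $\h$. Its kernel is the image of
$\h^2d/d\h$.

\begin{lemma}\label{lem:ode}
Let $(V,\nabla)$ be a finite-dimensional $\kk$-vector space with a connection.
Embed $V^*=\Hom_\kk(V,\kk)$ into $V^\vee=\Hom_\C(V,\C)$ by means of $\res$.
Then the kernel and cokernel of $\nabla$ are finite-dimensional over $\C$, and
the transpose ${}^t\nabla$ acts bijectively on $V^\vee/V^*$.
\end{lemma}

\begin{proof}
The operator $-{}^t\nabla$ restricts to the dual connection on $V^*$. By
exactness we may assume that $(V,\nabla)$ is simple. If it is not trivial, the
connections on $V$ and $V^*$ are injective. A connection over $\kk$ has index
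zero (see~\cite{Ma}), so they are bijective, and the claim follows. If
$V=\kk$ and $\nabla=\h^2d/d\h$, the kernel and cokernel are spanned by $1$ and
$\h$, which are dual under $\res$. Hence $V^*\to V^\vee$ induces isomorphisms
on the kernels and on the cokernels of ${}^t\nabla$.
\end{proof}

The Koszul complex of the $\partial_{x_i}$ gives
$\hC^r\lt_\cW\hC\simeq\kk_S[d]$.

\begin{theorem}[{\cite[Theorems~7.1.10 and~7.2.3]{KS12}}]\label{th:KS}
Let $\cG$ be a coherent right $\cW$-module with Lagrangian support. Then
$\rhom_{\cW^\op}(\cG,\hC^r)$ is constructible over $\kk$, and evaluation
induces an isomorphism
\[
\cG\lt_\cW\hC\isoto\rhom_\kk\bigl(\rhom_{\cW^\op}(\cG,\hC^r),\kk_S[d]\bigr).
\]
\end{theorem}

To compare with loc.\ cit., write the left-hand side as
$\rhom_{\cW^\op}(\hC^r,\cG)[d]$, so that evaluation becomes composition. On a
lattice over the ring $\mathcal A_{\Lambda/X}$ used there, this morphism
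reduces modulo $\h$ to \eqref{eq:locdual} for a holonomic $\cD_S$-module.

\begin{proposition}\label{pr:form}
Let $\cL$ be a holonomic right $\hE_T$-module defined near the origin. Near
the origin, $\rhom(\cL,\hC^r)$ is constructible over $\C$ and
$\widehat\alpha_\cL\colon\cL\lt_{\hE_T}\hC\to\rhom(\cL,\hC^r)^\star$ is an
isomorphism.
\end{proposition}

\begin{proof}
(a) As in the proof of Lemma~\ref{lem:normal}, we may assume that $\rho$ is
finite on $\supp\cL$. By Lemma~\ref{lem:finite}, Theorem~\ref{th:KS} applies to
$\cG=\rho_*\cL$. By the same lemma, $\widehat\alpha_\cL$ can be computed with
$\cG$ and $\cA$ in place of $\cL$ and $\hE_T$.

Let $I$ be an injective resolution of the right $\cA$-module $\hC^r$, and $Q$
the Koszul resolution of $\hC$ by free $\cA$-modules. Since $\cA$ is free over
$\cW$, the terms of $I$ are injective over $\cW$ and those of $Q$ are flat. Put
\[
F=\shom_{\cW^\op}(\cG,I),\qquad G=\cG\otimes_\cW Q,\qquad H=I\otimes_\cW Q.
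\]
These complexes of sheaves of $\kk$-vector spaces carry connections. On $F$ it
is given by $(\nabla f)(g)=f(gt)-f(g)t$, and on $G$ and $H$ by
$\nabla(g\otimes q)=g\otimes tq-gt\otimes q$. The evaluation
$F\otimes_\kk G\to H$ satisfies the Leibniz rule. The isomorphism
$H\simeq\kk_S[d]$ takes $\nabla$ to $[t,\cdot\,]=\h^2d/d\h$.

By \eqref{eq:ore} for right modules, $\nabla$ is surjective on $F$ with kernel
$F^\nabla=\shom_{\cA^\op}(\cG,I)$. It is injective on $G$ and $H$, with
cokernels $\cG\otimes_\cA Q$ and $I\otimes_\cA Q$. As $F$ is constructible
over $\kk$, Lemma~\ref{lem:ode} shows that
$F^\nabla\simeq\rhom(\cL,\hC^r)$ is constructible over $\C$.

\smallskip\noindent(b) Represent the trace by a morphism of complexes
$I\otimes_\cA Q\to I'$, where $I'$ is an injective resolution of $\C_S[d]$. In
degree $-d$, the composite $H\to I'$ induces a nonzero map $\kk\to\C$ which
vanishes on $\nabla\kk$. After rescaling, this map is $\res$. The pairing
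$F\otimes_\C G\to I'$ satisfies
$\langle\nabla f,g\rangle+\langle f,\nabla g\rangle=0$. We therefore have a
commutative diagram of complexes with exact rows
\[
\xymatrix@C=4.5ex{
0\ar[r]&G\ar[r]^\nabla\ar[d]^\phi&G\ar[r]\ar[d]^\phi&
\cG\otimes_\cA Q\ar[r]\ar[d]^{\widehat\alpha_\cL}&0\\
0\ar[r]&\shom_\C(F,I')\ar[r]^{-{}^t\nabla}&\shom_\C(F,I')\ar[r]&
\shom_\C(F^\nabla,I')\ar[r]&0.}
\]
It is enough to show that $\nabla$ acts bijectively on the stalks of the
cohomology of the cone of $\phi$.

\smallskip\noindent(c) Fix $y\in S$ and $i\in\mathbb Z$. By constructibility,
the projective system $H^{d-i}_c(U;F)$, for $U$ a neighborhood of $y$, is
essentially constant. Its value $V=H^{d-i}_{\{y\}}(S;F)$ is a
finite-dimensional $\kk$-vector space with a connection. Verdier duality over
$\C$ gives $H^i(F^\star)_y\simeq V^\vee$. Theorem~\ref{th:KS} and Verdier
duality over $\kk$ give $H^i(G)_y\simeq V^*$. By (b), the map $H^i(\phi)_y$ is
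the embedding of Lemma~\ref{lem:ode}. As these maps are injective for all $i$,
the cohomology of the cone has stalks $V^\vee/V^*$, and that lemma concludes
the proof.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{th:contact}
Let $Y$ be a complex contact manifold of dimension $d$.
\begin{itemize}
\item[(i)] For $\cM,\cN\in\Db_\hol(\hsE_Y)$, the complex
$\rhom_{\hsE_Y}(\cN,\cM)$ is constructible, and functorially
\[
\mathrm D_Y\rhom_{\hsE_Y}(\cN,\cM)\simeq\rhom_{\hsE_Y}(\cM,\cN)[d].
\]
\item[(ii)] For $\cM,\cN\in\Db_\hol(\sE_Y)$, the complex
$\rhom_{\sE_Y}(\cN,\cM)$ is constructible, and functorially
\[
\mathrm D_Y\rhom_{\sE_Y}(\cN,\cM)\simeq\rhom_{\sE_Y}(\cM,\cK\cN)[d].
\]
\end{itemize}
\end{theorem}

\begin{proof}
The morphisms \eqref{eq:conv} and \eqref{eq:form} are globally defined, so the
question is local. Apply Lemma~\ref{lem:normal} to the union of $\Delta$ and
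the support of the holonomic complex on $P^*(M\times M)$ which restricts to
\eqref{eq:L}. Both assertions about $\cL$ are stable by shifts and
distinguished triangles. So we may replace $\cL$ by its cohomology modules,
and apply Propositions~\ref{pr:form} and~\ref{pr:conv}.
\end{proof}

\section{Duality on symplectic manifolds}\label{se:sympl}

We apply here the previous theorem to the lifts of Lagrangian subvarieties.
We then show that, over convergent operators, the regular category cannot be
enlarged without losing its Serre functor.

\subsection{The Calabi-Yau theorem}\label{ss:CY}

Consider a complex symplectic manifold $X$, and put $d=\dim X+1$. By
\cite[Proposition~2.5.3 and \S3.4]{DK}, a closed Lagrangian subvariety
$\Lambda$ has a neighborhood $U$ with a contactification $\rho\colon V\to U$
and a Lagrangian subvariety $\Gamma\subset V$ mapping homeomorphically onto
$\Lambda$. The germ of $(\rho,\Gamma)$ along $\Lambda$ is unique. In analogy
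with $\DRH(X)=\varinjlim_\Lambda\Db_{\Gamma,\rh}(\sE_V)$, where the index
$\Gamma$ is the support condition, we make the following definition.

\begin{definition}
Put
\[
\DHol(X)=\varinjlim_\Lambda\Db_{\Gamma,\hol}(\sE_V),\qquad
\hDH(X)=\varinjlim_\Lambda\Db_{\Gamma,\hol}(\hsE_V).
\]
\end{definition}

By Theorem~\ref{th:KK}~(i), formalization embeds $\DRH(X)$ fully faithfully
into $\hDH(X)$. By Corollary~\ref{cor:reg}, there is a regularization functor
$\DHol(X)\to\DRH(X)$.

\begin{theorem}\label{th:CY}
For $X$ compact, the $\C$-linear triangulated category $\hDH(X)$ is Calabi-Yau
of dimension $\dim X+1$.
\end{theorem}

\begin{theorem}\label{th:les}
Let $X$ be compact and $\cM,\cN\in\DHol(X)$. The spaces $\Ext^i(\cM,\cN)$ are
finite-dimensional, and functorially
\begin{equation}\label{eq:serre}
\Ext^{d-i}(\cN,\cM)^\vee\simeq\Ext^i_{\sE_V}(\cM,\cK\cN).
\end{equation}
Moreover, there is a functorial long exact sequence
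\begin{multline*}
\cdots\to\Ext^i(\cM,\cN)\to
\Ext^i(\widehat\cM,\widehat\cN)\oplus\Ext^i(\cM_\reg,\cN_\reg)\\
\to\Ext^{d-i}(\cN,\cM)^\vee\to\Ext^{i+1}(\cM,\cN)\to\cdots.
\end{multline*}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:CY} and~\ref{th:les}]
Any two objects are supported by one compact $\Gamma\subset V$, and
$\dim V=d$. If $F$ is constructible with compact support, $R\Gamma(V;F)$ has
finite-dimensional cohomology and its dual is $R\Gamma(V;\mathrm D_VF)$. So
Theorem~\ref{th:contact} gives everything except the long exact sequence. For
the latter, tensor the first sequence in \eqref{eq:K} with $\cN$, apply
$\Hom(\cM,\cdot)$, and use \eqref{eq:serre} and Corollary~\ref{cor:reg}.
\end{proof}

\begin{example}
Let $X$ be a point, $\cC=\cE/\cE t$ and $\cM=\cE/\cE(t^2\partial_t-1)$. The
operator $t^2\partial_t-1$ is bijective on $\C[\partial_t]\delta$ and on
$\C[[t]]$, but has a one-dimensional cokernel on $\C\{t\}$. Hence
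$\Ext^1(\cM,\cC)\simeq\C$, while $\Ext^1(\widehat\cM,\hC)=0$. By
Theorem~\ref{th:CY}, $\Hom(\cC,\cM)\subset\Hom(\hC,\widehat\cM)=0$. So
$\Ext^1(\cM,\cC)$ is not dual to $\Hom(\cC,\cM)$.
\end{example}

\subsection{Maximality of the regular category}

A Serre functor of a $\C$-linear category with finite-dimensional $\Hom$
spaces is an autoequivalence $\mathsf S$ with functorial isomorphisms
$\Hom(\cM,\cN)^\vee\simeq\Hom(\cN,\mathsf S\cM)$. No compatibility with the
trace is assumed in the next statement.

\begin{theorem}\label{th:max}
Let $X$ be compact, and let $\mathsf T$ be a full triangulated subcategory of
$\DHol(X)$ containing $\DRH(X)$. If $\mathsf T$ has a Serre functor, then all
objects of $\mathsf T$ are regular.
\end{theorem}

\begin{proof}
Put $\Phi=\mathsf S[-d]$. Let $\mu(\cM)\geq0$ be the sum of the multiplicities
of all the $H^i(\cM)$ along all irreducible components of their supports. It
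is finite by compactness. On modules, $\mu$ is additive and vanishes only on
zero.

\smallskip\noindent(a) We claim that $\mu(\Phi\cM)\ge\mu(\cM)$ for
$\cM\in\mathsf T$, and that equality forces $\cM$ to be regular and isomorphic
to $\Phi\cM$.

Choose $\Gamma$ containing the supports of $\cM$ and $\Phi\cM$. For
$\cN\in\mathsf T$ supported by $\Gamma$, \eqref{eq:serre} gives
\[
\Hom(\cN,\Phi\cM)\simeq\Ext^d(\cM,\cN)^\vee\simeq\Hom(\cN,\cK\cM),
\]
functorially in $\cN$. By Yoneda's lemma, this isomorphism is composition with
a morphism $w\colon\Phi\cM\to\cK\cM$. Both $\cM$ and $\cM_\reg$ belong to
$\mathsf T$. So their natural morphisms to $\cK\cM$, which pass through
$\cM^\infty$, are of the form $wa$ and $wb$, with
\[
a\colon\cM\to\Phi\cM,\qquad b\colon\cM_\reg\to\Phi\cM.
\]
By faithful flatness and \eqref{eq:K}, we have inclusions
\[
H^i(\cM)\subset H^i(\cM)^\infty\subset\cK H^i(\cM)=H^i(\cK\cM).
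\]
Hence $H^i(a)$ is injective for every $i$, and $\mu(\Phi\cM)\ge\mu(\cM)$.

If equality holds, then $a$ is an isomorphism. The natural map
$H^i(\cM_\reg)\to H^i(\cM)^\infty$ then factors through
$H^i(a^{-1}b)\colon H^i(\cM_\reg)\to H^i(\cM)$. So $H^i(a^{-1}b)$ becomes an
isomorphism after tensoring with $\cE^\infty$. By faithful flatness it is an
isomorphism, and $\cM$ is regular.

\smallskip\noindent(b) Let $\cM\in\mathsf T$. By (a), the sequence of
nonnegative integers $\mu(\Phi^{-k}\cM)$, $k\geq0$, is nonincreasing. So there
is $k$ such that $\cM_1=\Phi^{-k}\cM$ satisfies $\mu(\Phi\cM_1)=\mu(\cM_1)$.
Then $\cM_1$ is regular and $\Phi\cM_1\simeq\cM_1$. It follows that
$\cM\simeq\Phi^k\cM_1\simeq\cM_1$ is regular.
\end{proof}

\begin{remark}
Only the compactness of supports was used. Theorems~\ref{th:CY}, \ref{th:les}
and~\ref{th:max} thus hold for the categories of compactly supported objects
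on any complex symplectic manifold, and on any complex contact manifold $Y$
with $d=\dim Y$.
\end{remark}

\subsection{Existence of irregular modules}

\begin{proposition}
If $\DHol(X)\neq0$, then it contains an irregular module, whose formalization
does not come from $\DRH(X)$.
\end{proposition}

\begin{proof}
By regularization there is a regular holonomic module $\cN\ne0$, supported by
some $\Gamma\subset V$. The rings $\cA$ of \S\ref{ss:finite} form an algebroid
$\sE_{[\rho]}$ on $U$ (see \cite[\S5.3]{DK}), and $\rho_*\cN$ is a module over
it. On $\cG=(\rho_*\cN)^{\oplus2}$, keep the action of $\cW$ and let $t$ act by
\[
t+R,\qquad R=\begin{pmatrix}0&1\\\h&0\end{pmatrix}.
\]
The entries of $R$ are central in $\cW$, and two local choices of $t$ differ
by a section of $\cW$. So $\cG$ is a globally defined integral module. By
Lemma~\ref{lem:finite}, $\cG\simeq\rho_*\cN'$ for a coherent module $\cN'$.
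As $R$ is nilpotent and commutes with $t$ modulo $\h$, we have
$\supp\cN'=\supp\cN$.

Near a generic point, this support is $\{t=0,\ u=0\}$ in a suitable chart.
Then $\cN$ has a lattice $\cN_0$ stable by $\vartheta=\h^{-1}t$. Put
$\cG_0=(\rho_*\cN_0)^{\oplus2}$. The new action of $\h^{-1}t$ on $\cG$ is
$\vartheta'=\vartheta+\h^{-1}R$. From $\vartheta\h=\h(\vartheta+1)$ and
$R^2=\h$ we get
\[
\h\vartheta'^2=1+(\vartheta-1)R+R\vartheta+\h\vartheta^2.
\]
This operator preserves $\cG_0$ and is unipotent on $\cG_0/\h\cG_0\neq0$.

If $\cN'$ were regular, $\cG$ would have a $\vartheta'$-stable lattice. Then
$\C[\vartheta']\cG_0\subset\h^{-c}\cG_0$ for some $c$. Since
$(\h\vartheta'^2)^k\in\h^k\C[\vartheta']$, the operator $\h\vartheta'^2$ would
be nilpotent on $\cG_0/\h\cG_0$, a contradiction. Formalization does not
change $\cG_0/\h\cG_0$, so the same argument proves the last assertion.
\end{proof}

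Together with Theorem~\ref{th:max}, this gives

\begin{corollary}
For $X$ compact, $\DHol(X)$ has no Serre functor unless it is zero.
\end{corollary}

\section{Holonomic quantization modules}\label{se:quant}

In this last section $X$ need not be compact. We define holonomic modules over
the quantization algebroid, and show that the corresponding complexes form a
category equivalent to $\DHol(X)$. The formal case is treated at the same
time.

\subsection{Induced modules}

The quantization algebroid $\tsE_X$ of \cite[\S4.4]{DK} is represented, in the
local model of \S\ref{ss:finite}, by the ring
\[
\tE=\bigoplus_{\lambda\in\C}\cA\,e^{\lambda\h^{-1}},
\]
where $\Ad(e^{\lambda\h^{-1}})$ is translation by $\lambda$ in $t$. The same
data with formal operators define an algebroid $\tsE_X^{\,\mathrm f}$. The ring
$\tE$ is coherent by \cite[Theorem~5.2.2]{DK}. That proof applies to formal
operators as well, since the formal $\cW$ is Noetherian by
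\cite[Theorem~1.2.5]{KS12}. From now on $\cE$ denotes either kind of
operators.

\begin{definition}
A coherent module over $\tsE_X$ or $\tsE_X^{\,\mathrm f}$ is holonomic if its
support lies in a closed Lagrangian subvariety, and $\cA_0v$ is finitely
generated over $\cW_0$ for each of its germs $v$.
\end{definition}

The second condition means that $v$ is killed by a monic polynomial in $t$
with coefficients in $\cW_0$. It is not automatic, as
$\tE/\tE(t-\partial_t)$ shows when $X$ is a point. It passes to submodules,
quotients and extensions. So the bounded complexes with holonomic cohomology
form triangulated categories $\Db_\hol(\tsE_X)$ and
$\Db_\hol(\tsE_X^{\,\mathrm f})$.

Put $\mathsf q(\cN)=\tE\otimes_\cA R\rho_*\cN$. As $\tE$ is free over $\cA$,
this functor is exact on coherent modules with support finite over $X$. By
Lemma~\ref{lem:finite} and \eqref{eq:ore}, it sends them to coherent modules.
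Let $\cN_\lambda$ be the transform of $\cN$ by $\Ad(e^{\lambda\h^{-1}})$. Its
support is the corresponding translate of $\supp\cN$, and
$\mathsf q(\cN_\lambda)\simeq\mathsf q(\cN)$. As an $\cA$-module,
\begin{equation}\label{eq:sum}
\mathsf q(\cN)\simeq\bigoplus_{\lambda\in\C}\rho_*\cN_\lambda.
\end{equation}

\begin{lemma}\label{lem:hom}
For coherent $\cE$-modules $\cM$, $\cN$ with supports finite over $X$,
\[
\rhom_{\tE}\bigl(\mathsf q(\cM),\mathsf q(\cN)\bigr)\simeq
\bigoplus_{\lambda\in\C}R\rho_*\rhom_\cE(\cM,\cN_\lambda),
\]
and the inclusion of the summand $\lambda=0$ is induced by $\mathsf q$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the left-hand side is
$\rhom_\cA(\rho_*\cM,\bigoplus_\lambda\rho_*\cN_\lambda)$. By \eqref{eq:ore},
$\rho_*\cM$ locally has resolutions of any length by free $\cA$-modules of
finite rank, so the direct sum can be taken out. Finally, adjunction gives
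\[
\rhom_\cA(\rho_*\cM,R\rho_*\cN_\lambda)\simeq
R\rho_*\rhom_\cE(\rho^*\rho_*\cM,\cN_\lambda),
\]
and $\rho^*\rho_*\cM\simeq\cM$ in the derived category by
Lemma~\ref{lem:finite}.
\end{proof}

\subsection{The derived equivalence}

Let $\rho\colon V\to U$ and $\Gamma$ be attached to $\Lambda$ as in
\S\ref{ss:CY}. Using the functors $\rho^{-1}\sE_{[\rho]}\to\sE_V$ and
$\sE_{[\rho]}\to\tsE_X|_U$ of \cite[\S5.3]{DK}, the complex $\mathsf q(\cN)$ is
globally defined on $U$ for $\cN$ supported by $\Gamma$. We extend it by zero
to $X$. This construction is compatible with enlarging $\Lambda$.

\begin{theorem}\label{th:quant}
The functor $\mathsf q$ induces equivalences
\[
\DHol(X)\isoto\Db_\hol(\tsE_X),\qquad
\hDH(X)\isoto\Db_\hol(\tsE_X^{\,\mathrm f}).
\]
In particular, $\DRH(X)\to\Db_{\mathrm{coh}}(\tsE_X)$ is fully faithful.
\end{theorem}

\begin{proof}
(a) By \eqref{eq:sum} and Lemma~\ref{lem:finite}, $\mathsf q$ sends holonomic
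modules supported by $\Gamma$ to holonomic modules supported by $\Lambda$. For
full faithfulness, it suffices to show that the morphism
\[
R\rho_*\rhom(\cM,\cN)\to\rhom\bigl(\mathsf q(\cM),\mathsf q(\cN)\bigr)
\]
is an isomorphism for holonomic complexes supported by $\Gamma$. This is a
local question, and by truncation we may assume that $\cM$ and $\cN$ are
modules. As $\rho$ is injective on $\Gamma$, the supports of $\cM$ and
$\cN_\lambda$ are disjoint for $\lambda\ne0$. So Lemma~\ref{lem:hom} gives the
result.

\smallskip\noindent(b) Let $\mathcal F$ be a holonomic quantization module
supported by $\Lambda$. Take $x_0\in\Lambda$, and let $p\in\Gamma$ lie above
it. For a monic polynomial $a$ in $t$ over $\cW_0$, the module $\cA/\cA a$ is
integral. Hence $\tE/\tE a\simeq\mathsf q(\cE/\cE a)$ by
Lemma~\ref{lem:finite}. Near $x_0$, $\mathcal F$ is a quotient of a finite sum
of such modules. The kernel is coherent and its germs are killed by monic
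polynomials, so the same holds for it. We obtain a presentation
\[
\mathsf q(\cN')\xrightarrow{\psi}\mathsf q(\cN'')\to\mathcal F\to0,
\]
where $\cN'$ and $\cN''$ are coherent with supports finite over $X$.

Near $x_0$, these two modules split into summands whose supports have a single
point above $x_0$. Translating each summand, we may assume that this point is
$p$. Then only $\lambda=0$ contributes to the stalk at $x_0$ in
Lemma~\ref{lem:hom}. So $\psi=\mathsf q(\varphi)$ near $x_0$, and
$\mathcal F\simeq\mathsf q(\cN)$ with $\cN=\operatorname{coker}\varphi$.

By \eqref{eq:sum}, $\rho(\supp\cN)\subset\Lambda$. Thus $\cN$ is holonomic, and
each irreducible component of the germ of $\supp\cN$ at $p$ maps onto a
component of the germ of $\Lambda$. Write $\Gamma=\{t+f=0\}$, where $f$ is a
continuous primitive of $u\,dx$ on $\Lambda$. On a dense open subset of such a
component, $d(t+f)$ is the contact form, and hence vanishes. So $t+f$ is
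constant on the component, and it is zero at $p$. This shows that
$\supp\cN\subset\Gamma$ near $p$.

\smallskip\noindent(c) By (a), applied to open subsets of $X$, the local
modules found in (b) glue. Hence the essential image of $\mathsf q$ contains
all holonomic modules. It is a triangulated subcategory because $\mathsf q$ is
fully faithful, so it contains all holonomic complexes.
\end{proof}

Theorem~\ref{th:CY} can now be stated in terms of a single algebroid on $X$.

\begin{corollary}
For $X$ compact, the category $\Db_\hol(\tsE_X^{\,\mathrm f})$ is Calabi-Yau of
dimension $\dim X+1$ over $\C$.
\end{corollary}

\end{document}
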